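\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}

\title[Torus actions with contractible orbits]{Ranks and fundamental groups for torus actions\\
with contractible orbits on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $k$-torus acts freely and symplectically with contractible orbits on some closed
symplectic $2n$-manifold if and only if $k\leq n-2$. For circle actions, the fundamental groups that
occur in any given even dimension $\geq 6$ are exactly the groups $N\rtimes\Z$ with $N$ finitely
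presented. The analogous statement for tori of higher rank is false. In dimension four, we extend
Kotschick's non-existence theorem to smooth actions defined only outside a connected closed set.
\end{abstract}

\maketitle

\section{Introduction}

McDuff and Salamon asked in~\cite[p.~152]{MS} whether the orbits of a free symplectic circle action on
a closed manifold can be contractible. Kotschick~\cite{K} showed that they can in all even dimensions
from six on, and that they cannot in dimension four, even if the action is merely smooth. This leads to
the following:
\begin{problem}
For which $k$, $n$ and $G$ is there a closed symplectic $2n$-manifold with fundamental group $G$
carrying a free symplectic $T^k$-action with contractible orbits?
\end{problem}

In dimension four, Chen~\cite{C} extended Kotschick's theorem to fixed-point-free actions, and the
closed symplectic four-manifolds with such actions were then determined by Friedl--Vidussi~\cite{FV} and
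Bowden~\cite{B}. These results concern actions on the whole manifold. We first show that the action
may be left undefined on an arbitrary connected closed set.
\begin{thm}\label{t:four}
Let $U$ be a connected open subset of a closed symplectic four-manifold $X$, with $X\setminus U$
connected or empty. Then the orbits of every smooth fixed-point-free circle action on $U$ have infinite
order in $\pi_1(U)$.
\end{thm}
The case $U=X$ contains Theorem~1 of~\cite{K} and Chen's extension of it. The complement of a point and
a line in $\C P^2$ shows that the hypothesis on $X\setminus U$ cannot be dropped. The proof, in
Section~\ref{s:four}, combines Chen's orbifold argument with the covering trick of~\cite{KMT}.

Our main results concern higher dimensions, where much less was known. According to Henigman and
Karshon~\cite[\S 1.3]{HK}, the only known free symplectic circle actions with contractible orbits are
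those of Kotschick~\cite{K} and Tolman~\cite{To}, both built from $K3$ surfaces. The six-dimensional
examples have fundamental group $\Z$, and their products give actions of $T^k$ only in dimensions
$\geq 6k$. We find the exact range of dimensions for every rank, and all the groups in rank one.
\begin{thm}\label{t:rank}
Let $k\geq 1$. There is a closed symplectic $2n$-manifold with a free symplectic $T^k$-action with
contractible orbits if and only if $k\leq n-2$.
\end{thm}
\begin{thm}\label{t:groups}
Let $n\geq 3$. A group $G$ is the fundamental group of a closed symplectic $2n$-manifold with a free
symplectic circle action with contractible orbits if and only if $G\cong N\rtimes\Z$ for a finitely
presented group $N$. For every such $G$ and every $1\leq k\leq n-2$, the group $G\times\Z^{k-1}$ occurs
for a free symplectic $T^k$-action with contractible orbits in dimension $2n$.
\end{thm}
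The new content of these two theorems is existence. The necessary conditions follow from the method of
Fern\'andez, Gray and Morgan~\cite{FGM}, and the inequality $k\leq n-2$ is also a special case of the
main theorem of~\cite{HK}. The examples showing that the latter theorem is sharp are products with
rotating two-spheres, on which the actions are not free once $n>3$.

Theorem~\ref{t:rank} is proved in Section~\ref{s:torus} by an explicit formula. Theorem~\ref{t:groups}
requires in addition a version for automorphisms of Gompf's realization theorem~\cite{G}, which we
prove in Section~\ref{s:aut}.
\begin{thm}\label{t:aut}
Every outer automorphism of a finitely presented group $N$ is induced by a symplectomorphism of a closed
symplectic four-manifold with fundamental group $N$.
\end{thm}

For a $T^k$-action as in the Problem, $G$ maps onto $\Z^k$ with finitely presented kernel.
Theorem~\ref{t:groups} suggests that this condition might be sufficient for all $k$. In
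Section~\ref{s:obstruction} we show that it is not, in any dimension.
\begin{thm}\label{t:obstruction}
Let $F_k$ be the free group of rank $k\geq 2$. Then $F_k\times F_k\times F_k$ maps onto $\Z^k$ with
finitely presented kernel, but it is not the fundamental group of any closed symplectic manifold with a
free symplectic $T^k$-action with contractible orbits.
\end{thm}
We do not have a description of all the groups that occur for $k\geq 2$. Nor do we know whether the
bound in Theorem~\ref{t:rank} holds for non-symplectic actions when $n\geq 3$.
Section~\ref{s:final} answers a question from~\cite{HK} about actions that are only locally free.

Closed manifolds are taken to be connected, and $T^k=\R^k/\Z^k$.

\section{Smooth circle actions in dimension four}\label{s:four}

The first lemma adapts an argument from the proof of~\cite[Theorem~1.1]{C}.

\begin{lem}\label{l:sphere}
Let $V$ be a compact connected oriented four-manifold, possibly with boundary, with a smooth
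fixed-point-free circle action whose orbits have finite order in $\pi_1(V)$. Then the interior of $V$
contains an invariant spherical space form whose Seifert fibration has non-zero Euler number.
\end{lem}
\begin{proof}
We may assume that the action is effective. Its orbit space $O$ is a compact orientable three-orbifold.
Suppose that $O$ contains a bad two-suborbifold, that is, a sphere with cone orders $a_1\neq a_2$, one
of which may be $1$. Its preimage is Seifert fibered with Euler number $b_1/a_1+b_2/a_2$, where $b_i$ is
prime to $a_i$. This number is non-zero, so the preimage is a lens space or $S^3$.

If there is no bad suborbifold, then $O=M/H$ for a compact manifold $M$ and a finite group $H$,
by~\cite{BLP}. The pullback of $V$ to $M$ is a principal circle bundle which finitely covers $V$. Its
fibers have finite order, so its Euler class $e$ is non-zero on $\pi_2(M)$. By the equivariant sphere
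theorem~\cite{MY}, the $\pi_1(M)$-module $\pi_2(M)$ is generated by an $H$-invariant family of disjoint
embedded spheres. On one of these, say $S$, we have $e(S)\neq 0$. The stabilizer of $S$ preserves $e$,
hence the orientation and the coorientation of $S$. Thus $S$ projects to a two-sided spherical
suborbifold of $O$ with non-zero Euler number, whose preimage in $V$ is a spherical space form.
\end{proof}

We need two facts about Seiberg--Witten invariants. They do not all vanish on a closed symplectic
four-manifold with $b_2^+>1$, by Taubes~\cite{T}. They all vanish on a closed oriented four-manifold
which is split by a rational homology sphere of positive scalar curvature into two pieces with
$b_2^+>0$; see~\cite{KM} and~\cite[Proposition~2.2]{AL}.

\begin{lem}\label{l:separate}
Every spherical space form $L$ embedded as a hypersurface in a closed symplectic four-manifold $X$
separates $X$.
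\end{lem}
\begin{proof}
Suppose not, and let $W$ be obtained by cutting $X$ along $L$. As $L$ is a rational homology sphere,
$b_2^+(W)=b_2^+(X)>0$. Two copies of $W$ form a double cover of $X$, which is symplectic. Join the two
lifts of $L$ by a tube along an arc in one copy of $W$. The resulting hypersurface $L\#\overline L$ is a
rational homology sphere admitting positive scalar curvature, and both sides of it have $b_2^+>0$. This
contradicts the two facts above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Suppose that a non-zero multiple of an orbit is null-homotopic in $U$. The null-homotopy lies in a
compact connected invariant four-dimensional submanifold of $U$. Lemma~\ref{l:sphere} gives an invariant
spherical space form $L\subset U$ with non-zero Euler number, and $L$ separates $X$ by
Lemma~\ref{l:separate}. Since $X\setminus U$ is connected or empty and misses $L$, one of the two
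compact sides $X_1$ is contained in $U$. Let $\eta$ be a connection form for the action on $U$. The form
$d\eta$ has the orbit direction in its kernel, so $d\eta\wedge d\eta=0$. Hence
$$
\int_L\eta\wedge d\eta=\int_{X_1}d\eta\wedge d\eta=0 \ .
$$
The left-hand side is a non-zero multiple of the Euler number of $L$, which is a contradiction.
\end{proof}

\begin{rem}
A compact connected symplectic four-manifold with connected weakly convex boundary, for example a Stein
domain, can be closed up by a connected symplectic cap~\cite{El,Et}. So the orbits of smooth
fixed-point-free circle actions on all such manifolds have infinite order.
\end{rem}

\section{Symplectic torus actions}\label{s:torus}

Let $T^k$ act freely on $X$ with quotient $M$. The orbits are contractible as soon as those of the $k$
coordinate circles are, because one can use the action to contract one factor at a time. By the homotopy
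sequence, this happens exactly when the Euler class $e\colon\pi_2(M)\to\Z^k$ is onto. In that case
$\pi_1(X)=\pi_1(M)$.

The necessary conditions come from the following standard argument, cf.~\cite{FGM,K}.

\begin{prop}\label{p:necessary}
If $T^k$ acts freely and symplectically with contractible orbits on a closed symplectic manifold
$(X^{2n},\omega)$, then $M=X/T^k$ is a fiber bundle over $T^k$ with connected fiber $Y$, and
$\dim Y=2n-2k\geq 4$. In particular $\pi_1(X)$ maps onto $\Z^k$ with finitely presented kernel.
\end{prop}
\begin{proof}
After an invariant perturbation and a rescaling, $[\omega]$ is integral. Let $V_1,\ldots,V_k$ generate
the action. The forms $\alpha_i=i_{V_i}\omega$ are closed, invariant and pointwise independent, and
they have integral periods. The function $\omega(V_i,V_j)$ is constant on each orbit and equals the
integral of $\omega$ over a null-homotopic two-torus, so it vanishes. Thus the $\alpha_i$ descend to
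$M$ and define a submersion $M\to T^k$. Lifting it to a finite cover of $T^k$, we make the fiber $Y$
connected. Now $\pi_2(Y)=\pi_2(M)$ maps onto $\Z^k$. If $\dim Y\leq 2$, this forces $k=1$ and $n=2$,
which is excluded by Theorem~\ref{t:four}.
\end{proof}

By a \emph{neck} in a symplectic four-manifold $(Y,\omega)$ we mean an embedded copy of
$T^3\times[0,\epsilon]$, with coordinates $x,y,z\in\R/\Z$ and $r\in[0,\epsilon]$, on which
$$
\omega=a\,dx\wedge dy+dr\wedge dz
$$
for a constant $a>0$. Fix a smooth function $h(r)$ equal to $0$ near $0$ and to $1$ near $\epsilon$.
The familiar twist $\tau(x,y,z,r)=(x+h(r),y,z,r)$ and the closed form $c=h'(r)\,dr\wedge dy$ extend to
$Y$ by the identity and by zero, respectively. They satisfy
\begin{equation}\label{e:neck}
(\tau^{\pm1})^*\omega=\omega\pm a\,c \ ,\qquad c\wedge c=0 \ ,\qquad c\wedge\omega=0 \ .
\end{equation}
These identities replace the Calabi--Yau metrics used in~\cite{K}.

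\begin{prop}\label{p:necks}
Let $(Y,\omega)$ be a closed symplectic four-manifold containing disjoint necks $U_1,\ldots,U_k$ with
twists $\tau_i$, and let $Y^\circ$ be the complement of their interiors. Assume that the $y$-circles at
both ends of every neck are null-homotopic in $Y^\circ$. Let $f$ be a symplectomorphism of $Y$ which is
the identity near the necks. Then there is a closed symplectic manifold of dimension $2k+4$ with a free
symplectic $T^k$-action with contractible orbits, whose orbit space is the $Y$-bundle over $T^k$ with
commuting monodromies $f\tau_1^{-1},\tau_2^{-1},\ldots,\tau_k^{-1}$.
\end{prop}
\begin{proof}
Write $a_i$ and $c_i$ for the constant and the form belonging to $U_i$. We define a principal
$T^k$-bundle $P\to Y$ with connection forms $\eta_1,\ldots,\eta_k$ as follows. Over $Y^\circ$ it is the
product with the trivial connection. Over $U_i$ it is the product with fiber coordinates $\theta_j$ and
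$$
\eta_i=d\theta_i+h(r)\,dy \ ,\qquad \eta_j=d\theta_j\quad\text{for } j\neq i \ .
$$
We glue by the identity at $r=0$ and by $\theta_i\mapsto\theta_i+y$ at $r=\epsilon$. Then the $\eta_j$
are globally defined, and $d\eta_j=c_j$. Lift $\tau_i$ to $P$ by $\tau_i\times\Id$ over $U_i$, and $f$
by $f\times\Id$ over $Y^\circ$, extending both by the identity. The lifts $\tilde\tau_i$ and $\tilde f$
have disjoint supports, so they commute. They are equivariant and preserve every $\eta_j$.

On $\R^k\times P$ consider the closed $T^k$-invariant form
$$
\Omega=\omega+d\Big(\sum_j t_j\eta_j\Big)=\Big(\omega+\sum_j t_jc_j\Big)+\sum_j dt_j\wedge\eta_j \ .
$$
By~\eqref{e:neck} and the disjointness of the necks, $(\omega+\sum t_jc_j)^2=\omega^2$ for all $t$.
Hence $\Omega^{k+2}$ is a non-zero multiple of $\omega^2\wedge\prod_j(dt_j\wedge\eta_j)$, and $\Omega$
is symplectic.

Let $\Z^k$ act on $\R^k\times P$ by
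$$
g_1(t,p)=(t+a_1e_1,\tilde f\tilde\tau_1^{-1}p) \ ,\qquad
g_i(t,p)=(t+a_ie_i,\tilde\tau_i^{-1}p)\quad\text{for } i>1 \ .
$$
Then $g_i^*\Omega=\Omega-a_ic_i+a_i\,d\eta_i=\Omega$. So $X=(\R^k\times P)/\Z^k$ is a closed symplectic
manifold with a free symplectic $T^k$-action and with the stated orbit space.

Finally, the annulus in $U_i$ on which $x$ and $z$ are constant can be capped off by two discs in
$Y^\circ$. This gives a spherical class $S_i$ in $Y$ with $\langle c_j,S_i\rangle=\pm\delta_{ij}$.
Therefore the Euler class maps $\pi_2(X/T^k)$ onto $\Z^k$, and the orbits are contractible.
\end{proof}

Let $f$ be a symplectomorphism of a closed symplectic four-manifold $Y_0$. We call $(Y_0,f)$
\emph{admissible} if $f$ is the identity near some symplectic torus $T$ with trivial normal bundle, and
the boundary of a tubular neighbourhood of $T$ has trivial image in $\pi_1(Y_0\setminus T)$. The
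complement of a regular fiber in the rational elliptic surface $E(1)$ is simply connected, so
$(E(1),\Id)$ is admissible.

\begin{prop}\label{p:admissible}
If $(Y_0,f)$ is admissible and $1\leq k\leq n-2$, then there is a closed symplectic $2n$-manifold with a
free symplectic $T^k$-action with contractible orbits and with fundamental group
$(\pi_1(Y_0)\rtimes_{f_*}\Z)\times\Z^{k-1}$.
\end{prop}
\begin{proof}
Choose a neighbourhood $T\times D^2$ with a product form, on which $f$ is the identity, and let $Y_1$ be
the complement of its interior. Form the symplectic sum~\cite{G} of $Y_0$ with $k$ suitably scaled
copies of $E(1)$, along $k$ tori $T\times\{p_i\}$ and regular fibers. Call the result $Y$, and extend
$f$ by the identity. The part of $Y$ replacing $T\times D^2$ is simply connected, so admissibility gives
$\pi_1(Y)=\pi_1(Y_1)=\pi_1(Y_0)$.

The products of $T$ with small annuli around the $p_i$ are disjoint necks. On one side of each, the
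$y$-circle contracts in the corresponding copy of $E(1)$ minus a fiber. On the other side it can be
moved to $\partial Y_1$ without meeting the necks, and then contracted in $Y_1$. So
Proposition~\ref{p:necks} applies. The twists are the identity on $Y_1$, and hence on $\pi_1(Y)$ for a
base point in $\partial Y_1$. The orbit space therefore has the stated fundamental group, and so does
the total space. For $n>k+2$, take the product with $\C P^{n-k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Combine Proposition~\ref{p:necessary} with Proposition~\ref{p:admissible} for $(E(1),\Id)$.
\end{proof}

\begin{rem}
For $k=1$, $n=3$ and $Y_0=E(m-1)$, the reduced spaces are diffeomorphic to $E(m)$, for any $m\geq2$. For
$m>2$ these are examples with reduced spaces other than $K3$ surfaces, as asked for
in~\cite[\S 1.3]{HK}.
\end{rem}

\section{Automorphisms of fundamental groups}\label{s:aut}

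In this section we prove Theorems~\ref{t:aut} and~\ref{t:groups}. Gompf~\cite{G} imposes the relations
of a group one at a time. This is not compatible with an automorphism, which usually preserves no finite
set of relators. Instead we impose them all at once, through the monodromy of a surface bundle. The
finiteness needed for this comes from Mihailova's fiber product~\cite{Mi}.

We write $\Mod(D)$ for the group of mapping classes of an oriented surface $D$ relative to its boundary.

\begin{lem}\label{l:Nielsen}
Let $\theta$ be an automorphism of a finitely generated group $H$. There are a closed oriented surface
$S$ of genus $\geq 2$, a diffeomorphism $\psi$ of $S$ which is the identity on a disc containing the
base point, and a surjection $q\colon\pi_1(S)\to H$ with $q\psi_*=\theta q$.
\end{lem}
\begin{proof}
Let $h_1,\ldots,h_m$ generate $H$, and map a basis of the free group $F_{2m}$ to the tuple
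$(h_1,\ldots,h_m,1,\ldots,1)$. Nielsen moves carry this tuple to
$(\theta h_1,\ldots,\theta h_m,1,\ldots,1)$: change the last $m$ entries to the $\theta h_i$, use these
to cancel the first $m$ entries, and permute. Thus $\theta$ lifts to an automorphism of $F_{2m}$.
Identify $F_{2m}$ with the fundamental group of a handlebody. Each Nielsen move is induced by sliding,
turning over or interchanging handles, away from a fixed disc in the boundary. We take $S$ to be the
boundary of the handlebody.
\end{proof}

\begin{lem}\label{l:Gamma}
Let $\varphi$ be an automorphism of a finitely presented group $N$. There are a compact oriented surface
$D$ with one boundary circle, containing the base point, an element $\psi\in\Mod(D)$, a finitely
generated subgroup $\Gamma\subset\Mod(D)$ normalized by $\psi$, and a surjection $q\colon\pi_1(D)\to N$
with the following properties:
\begin{enumerate}
\item $q\psi_*=\varphi q$, and $q$ kills the boundary loop;
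\item $\ker q$ is the normal closure $K$ of the elements $\gamma_*(v)v^{-1}$, for $\gamma\in\Gamma$ and
$v\in\pi_1(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:Nielsen} to $\varphi$, obtaining $S$, $\psi_0$ and $q_0$. Inside the disc fixed by
$\psi_0$, choose disjoint open discs $\Delta_0$, $\Delta_1$ with disjoint closures, and an arc $\ell$
from $\partial\Delta_0$ to $\partial\Delta_1$. Put $S^\circ=S\setminus\Delta_0$ and
$S'=S^\circ\setminus\Delta_1$. Let $\pi$ be the free group $\pi_1(S^\circ)$, based at the initial point
of $\ell$. We also write $q_0$ for the induced surjection $\pi\to N$, which kills the boundary loop.

Let $\Pi$ be the kernel of $\Mod(S')\to\Mod(S^\circ)$, the group of mapping classes obtained by pushing
$\Delta_1$ around $S^\circ$. By the Birman exact sequence~\cite[\S 4.2]{FM}, there is a surjection
$w\colon\Pi\to\pi$ whose kernel is generated by the Dehn twist about $\partial\Delta_1$. It is
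characterized by $u(\ell)\simeq w(u)^{-1}\ell$ in $S^\circ$. Since $\psi_0$ fixes $\ell$, we have
$w(\psi_0u\psi_0^{-1})=\psi_{0*}w(u)$. The fiber product
$$
\Phi=\{(w_1,w_2)\in\pi\times\pi \mid q_0(w_1)=q_0(w_2)\}
$$
is generated by the diagonal and the pairs $(r,1)$, where $r$ runs through a finite set of normal
generators of $\ker q_0$. It is invariant under $\psi_{0*}\times\psi_{0*}$. So its preimage
$\tilde\Phi\subset\Pi\times\Pi$ is finitely generated and is normalized by $(\psi_0,\psi_0)$.

Build $D$ from two copies of $S'$. Join the two copies of $\partial\Delta_1$ by an annulus with core
$\mu$, and attach a pair of pants to the two copies of $\partial\Delta_0$. The two copies of $\ell$
close up, through the annulus and the pair of pants, to a simple closed curve $\zeta$ meeting $\mu$
once. Then
$$
\pi_1(D)/\langle\!\langle\mu\rangle\!\rangle=\pi*\pi*\langle\zeta\rangle \ .
$$
Let $\psi$ be $\psi_0$ on both copies of $S'$ and the identity elsewhere. Let $\Gamma$ be generated by
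the image of $\tilde\Phi$ and the Dehn twist $t_\zeta$. As $\psi$ commutes with $t_\zeta$, it normalizes
$\Gamma$. Define $q$ to kill $\mu$ and $\zeta$ and to be $q_0$ on both copies of $\pi$. Then (1) holds.

An element $(u_1,u_2)\in\tilde\Phi$ preserves $\mu$. Modulo $\mu$ it acts trivially on both copies of
$\pi$, and it sends
\begin{equation}\label{e:push}
\zeta\longmapsto w(u_1)^{-1}\,\zeta\,w(u_2) \ ,
\end{equation}
where $w(u_i)$ lies in the $i$-th copy. Hence it preserves $q$. So does $t_\zeta$, because
$q(\zeta)=1$. This shows that $K\subset\ker q$.

Conversely, $\Gamma$ contains the twists about $\mu$ and $\zeta$. Since these curves meet once, applying
each twist to the other curve shows that $\mu,\zeta\in K$. By~\eqref{e:push}, the element $w_1$ of the
first copy of $\pi$ and the element $w_2$ of the second then agree modulo $K$ whenever
$(w_1,w_2)\in\Phi$. This identifies the two copies and kills $\ker q_0$, so $K=\ker q$.
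\end{proof}

The next lemma will let us kill the fundamental group of the base of a surface bundle without destroying
a given symmetry.

\begin{lem}\label{l:cap}
Let $B$ be a closed oriented surface of genus $b\geq2$, and fix an element of $\Mod(B)$. There is a
closed symplectic four-manifold $Q$ with a symplectomorphism $g$, containing an embedded $B\times D^2$
with a product form and a disjoint symplectic torus $T$ with trivial normal bundle, such that:
\begin{enumerate}
\item the complement of $(B\times\{0\})\cup T$ is simply connected;
\item $g$ is the identity near $T$, and $g=\beta\times\Id$ on $B\times D^2$, where $\beta$ is an
area-preserving representative of the given mapping class.
\end{enumerate}
\end{lem}
\begin{proof}
Write the mapping class as a word in Dehn twists about non-separating curves. Take a Lefschetz fibration
$p\colon Q_1\to S^2$ with fiber $B$ whose vanishing cycles include these curves and normally generate
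$\pi_1(B)$. A fiber sum of conjugates of the fibration given by the chain relation
$(t_1\cdots t_{2b})^{4b+2}=1$ will do. Then the given class is the monodromy along a loop $\lambda$ of
regular values, lying in an embedded wedge of circles.

By Gompf's theorem~\cite[Theorem~10.2.18]{GS} and its proof, there is a closed two-form $\sigma$,
positive on the fibers, such that $\sigma+\kappa\,p^*\omega_{S^2}$ is symplectic for all large $\kappa$.
Choose a smooth self-map of $S^2$ which sends a neighbourhood $A$ of the wedge into the wedge, and which
is homotopic to the identity by a homotopy supported in, and preserving, a compact set of regular
values. Pull back the fibration and $\sigma$ by this map. The fibration is unchanged up to isomorphism,
and $\sigma+\kappa\,p^*\omega_{S^2}$ is still symplectic for large $\kappa$. But now $\sigma$ has rank
two over $A$. Its kernel is therefore a flat connection, and in flat local trivializations over $A$ the
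symplectic form is a product.

Choose an area-preserving isotopy of $S^2$, compactly supported in $A$, which carries a small disc $D^2$
around $\lambda$ and ends with the identity on $D^2$. Its lift by the flat connection is a symplectic
isotopy of $Q_1$, supported over $A$. The final map $g$ equals $\beta\times\Id$ on
$p^{-1}(D^2)=B\times D^2$, where $\beta$ is the holonomy along $\lambda$.

It remains to supply the torus. In $E(2)$, formed as the symplectic sum of two copies of $E(1)$, smooth
the union of a section and $b$ fibers. This gives a symplectic surface of genus $b$ and square $2b-2$.
Blowing up $2b-2$ points on it, we obtain a manifold $Q_2$ with a symplectic surface $B'$ of square
zero. A torus $T$ with $y$ and $r$ constant in the neck of $E(2)$ is Lagrangian and can be chosen
disjoint from $B'$. It meets a sphere of the kind used in Proposition~\ref{p:necks} exactly once, so it
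is non-zero in real homology. It therefore becomes symplectic after a small perturbation of the
form~\cite[Lemma~1.6]{G}. The fundamental group of $Q_2\setminus(B'\cup T)$ is normally generated by the
two meridians. An exceptional sphere kills that of $B'$, and then the sphere just mentioned kills that
of $T$.

Let $Q$ be the symplectic sum of $Q_1$ and a rescaled $Q_2$, along a regular fiber away from $A$ and
along $B'$. Extend $g$ by the identity. The complement of the two fibers in $Q_1$ has fundamental group
generated by the meridian of the second one, and this meridian dies in $Q_2\setminus(B'\cup T)$. This
proves (1).
\end{proof}

Theorem~\ref{t:aut} is contained in the following statement.

\begin{prop}\label{p:aut}
For every automorphism $\varphi$ of a finitely presented group $N$ there is an admissible pair $(Y_0,f)$
with $\pi_1(Y_0)=N$, such that $f_*=\varphi$ up to an inner automorphism.
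\end{prop}
\begin{proof}
Take $D$, $\psi$, $\Gamma$ and $q$ from Lemma~\ref{l:Gamma}. Apply Lemma~\ref{l:Nielsen} to the
automorphism of $\Gamma$ given by conjugation with $\psi$. This gives a closed surface $B$, a
diffeomorphism $\beta$ of $B$, and a surjection $\rho\colon\pi_1(B)\to\Gamma$ with
$\rho(\beta_*v)=\psi\rho(v)\psi^{-1}$. If $W$ is the mapping torus of $\beta$, then $\rho$ extends to a
homomorphism
$$
\pi_1(W)=\pi_1(B)\rtimes\Z\longrightarrow\Mod(D)
$$
sending the stable letter to $\psi$. Choose $Q$ and $g$ for the class of $\beta$ by Lemma~\ref{l:cap},
and replace $\beta$ by the area-preserving representative given there. This does not change $W$. The
area form of $B$ now defines a closed two-form $\omega_W$ on $W$.

The components of the diffeomorphism group of $D$ relative to the boundary are contractible~\cite{ES}.
So our homomorphism is the monodromy of a smooth $D$-bundle over $W$, trivialized along the boundary.
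Cap it off with the product of $W$ and a disc, to obtain a bundle $E\to W$ with closed fibers.

We put a form on $E$ by Thurston's method~\cite{Th}. Let $\sigma_0$ be the pullback of a non-negative
two-form supported inside the capping disc and positive on a smaller closed disc $D^2$. Cover $W$ by
finitely many open sets over which $E$ has trivializations extending that of the cap, and take a
subordinate partition of unity $\chi_j$. In each trivialization choose a one-form $\lambda_j$ on the
fiber, vanishing on $D^2$, for which $\sigma_0+d\lambda_j$ is an area form. Then
$\sigma=\sigma_0+\sum d(\chi_j\lambda_j)$ is closed, is positive on the fibers of $E\to W$, and equals
$\sigma_0$ on $W\times D^2$.

For large $\kappa$, the closed form $\sigma+\kappa\,\omega_W$ is symplectic on the fibers of the
composition $E\to W\to S^1$. Let $Y'$ be one of these fibers. The kernel of the form is a line field
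transverse to them, whose return map is a symplectomorphism $f'$ of $Y'$. On $B\times D^2\subset Y'$ the
form is a product and $f'=\beta\times\Id$.

Rescale $Q$ by $\kappa$, and let $Y_0$ be the symplectic sum of $Y'$ and $Q$ along $B\times\{0\}$. The
gluing map is the product of the identity of $B$ with an area-preserving inversion of a small punctured
disc, so it commutes with $\beta\times\Id$. Therefore $f'$ and $g$ fit together to a symplectomorphism
$f$ of $Y_0$.

The complement of $B\times\{0\}$ in $Y'$ has fundamental group $\pi_1(D)\rtimes_\rho\pi_1(B)$. Attaching
the simply connected part coming from $Q$ kills $\pi_1(B)$ and the boundary loop of $D$. By
Lemma~\ref{l:Gamma} the quotient is $\pi_1(D)/K=N$. Up to an inner automorphism, $f'$ acts as
conjugation by the stable letter, which is $\psi_*$ on $\pi_1(D)$. So $f$ induces $\varphi$. Finally,
$f$ is the identity near $T\subset Q$, and the boundary of a tubular neighbourhood of $T$ lies in the
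simply connected set of Lemma~\ref{l:cap}(1). Thus $(Y_0,f)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
Necessity follows from Proposition~\ref{p:necessary}, since every surjection onto $\Z$ splits. The
isomorphism type of $N\rtimes_\varphi\Z$ depends only on the outer class of $\varphi$, so existence
follows from Propositions~\ref{p:aut} and~\ref{p:admissible}.
\end{proof}

\section{An obstruction in higher rank}\label{s:obstruction}

We use the fact that submodules of free modules over the group algebra of a free group, with
coefficients in a field, are free~\cite{Co}. In particular, every finitely presented module over such an
algebra has a resolution of length one by finitely generated free modules.

\begin{prop}\label{p:obstruction}
Let $G=A\times A'\times A''$ be a product of three free groups of finite ranks $\geq2$. No closed
manifold $M$ with fundamental group $G$ is a fiber bundle over $T^2$ with connected fiber.
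\end{prop}
\begin{proof}
Suppose that $M$ is such a bundle, with fiber $Y$, and let $p\colon G\to\Z^2$ be the induced map. Put
$\Lambda=\Q[A]$ and $R=\Q[A\times\Z^2]$, and let $\mathbb{F}$ be the field of fractions of $\Q[\Z^2]$.
The homomorphism $(\mathrm{pr}_A,p)$ makes $R$ and its central localization $\mathbb{F}[A]$ into
coefficient systems on $M$. We claim that
\begin{equation}\label{e:vanish}
H_2(M;\mathbb{F}[A])=0 \ .
\end{equation}

Let $H$ be the $R$-module $H_2(M;R)$. The $\Z^2$-cover of $M$ is homotopy equivalent to $Y$, so
$H=H_2(Y;\Lambda)$ as a $\Lambda$-module. The boundaries in the finite free complex $C_*(Y;\Lambda)$ are
free, hence the cycles are direct summands, and $H$ is finitely presented over $\Lambda$. Thus $H$ has a
finite free resolution over $\Lambda$. Combined with the Koszul complex for the two generators of
$\Z^2$, this gives a finite free resolution over $R$ as well.

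In the spectral sequence
$$
H^i(\Z^2;\Ext^j_\Lambda(H,R))\Longrightarrow\Ext_R^{i+j}(H,R) \ ,
$$
the coefficients are $\Ext^j_\Lambda(H,\Lambda)\otimes\Q[\Z^2]$ with the diagonal action. These are free
$\Q[\Z^2]$-modules, so only terms with $i=2$ can be non-zero. Hence $\Ext^i_R(H,R)=0$ for $i=0,1$. After
localizing, $H'=H_2(M;\mathbb{F}[A])$ is a finitely presented $\mathbb{F}[A]$-module with
$\Ext^i_{\mathbb{F}[A]}(H',\mathbb{F}[A])=0$ for $i=0,1$. Take a resolution
$0\to P_1\to P_0\to H'\to0$ by finitely generated free modules. The dual of $P_1\to P_0$ is then
bijective, so $P_1\to P_0$ is bijective. This proves~\eqref{e:vanish}.

On the other hand, $H_2(M;\mathbb{F}[A])$ maps onto $H_2(G;\mathbb{F}[A])$. As a $G$-module,
$\mathbb{F}[A]$ is the tensor product over $\mathbb{F}$ of a free $\mathbb{F}[A]$-module of rank one
with one-dimensional representations $\mathbb{F}'$ of $A'$ and $\mathbb{F}''$ of $A''$. By the K\"unneth
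formula,
$$
H_2(G;\mathbb{F}[A])\cong H_1(A';\mathbb{F}')\otimes_{\mathbb{F}}H_1(A'';\mathbb{F}'') \ .
$$
Both factors are non-zero, because $A'$ and $A''$ have negative Euler characteristic. This
contradicts~\eqref{e:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
Map $F_k\times F_k\times F_k$ onto $\Z^k$ by the sum of the three Abelianizations. The kernel projects
onto each pair of factors. A subgroup of a product of finitely presented groups with this property is
finitely presented~\cite[Theorem~A]{BHMS}. If there were an action as in the theorem, then by
Proposition~\ref{p:necessary} its orbit space would fiber over $T^k$, and hence over $T^2$, with
connected fibers. This contradicts Proposition~\ref{p:obstruction}.
\end{proof}

\section{Locally free circle actions}\label{s:final}

For a free action, all orbits are contractible as soon as one is. Henigman and
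Karshon~\cite[Question~8.2]{HK} asked whether this can fail for a locally free symplectic circle action
on a closed manifold. It can, already in dimension six.

\begin{thm}\label{t:some}
There is a closed symplectic six-manifold with a locally free symplectic circle action for which some,
but not all, orbits are contractible.
\end{thm}
\begin{proof}
Let $\iota$ be the involution of $T^2\times S^2$ given by the half-turn of $S^2$ about its poles. In
each open hemisphere choose two points interchanged by $\iota$, and sum with copies of $E(1)$ along the
four tori over these points. This gives a symplectic manifold $Y$ to which $\iota$ extends, permuting
the copies of $E(1)$ and fixing the tori over the poles. The product of $T^2$ with a thin equatorial
annulus is a neck with simply connected sides, on which $\iota$ acts by $z\mapsto z+\frac12$. Let
$X=(\R\times P)/\Z$ be the manifold given by Proposition~\ref{p:necks} for this neck and $f=\Id$.

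Lift $\iota$ to $P$ by combining it with $\theta\mapsto\theta+\frac12$ in both trivializations. This is
well defined because the transition function depends only on $y$. The lift is a free involution which
preserves $\omega$ and $\eta$ and commutes with $\tilde\tau$ and with the circle action. It therefore
induces a free equivariant symplectic involution of $X$, and the quotient $\bar X$ has a locally free
symplectic circle action. An orbit in $X$ over a point not fixed by $\iota$ maps homeomorphically to an
orbit in $\bar X$, which is thus contractible. An orbit over a fixed point of $\iota$ double covers its
image. That image does not lift to a closed loop in $X$, so it is not contractible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} I.~Agol and F.~Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg--Witten
invariants}, arXiv:1812.06536.

\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of 3-dimensional orbifolds},
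Ann.~of Math.~\textbf{162} (2005), 195--290.

\bibitem{B} J.~Bowden, \emph{Symplectic 4-manifolds with fixed point free circle actions},
arXiv:1206.0458.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller~III and H.~Short, \emph{On the finite presentation
of subdirect products and the nature of residually free groups}, Amer.~J.~Math.~\textbf{135} (2013),
891--933.

\bibitem{C} W.~Chen, \emph{Seifert fibered four-manifolds with nonzero Seiberg--Witten invariant},
arXiv:1103.5681.

\bibitem{Co} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge
Univ.~Press, 2006.

\bibitem{ES} C.~J.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary},
J.~Differential Geom.~\textbf{4} (1970), 169--185.

\bibitem{El} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom.~Topol.~\textbf{8}
(2004), 277--293.

\bibitem{Et} J.~B.~Etnyre, \emph{On symplectic fillings}, Algebr.~Geom.~Topol.~\textbf{4} (2004),
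73--80.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ.~Press,
2012.

\bibitem{FGM} M.~Fern\'andez, A.~Gray and J.~W.~Morgan, \emph{Compact symplectic manifolds with free
circle actions, and Massey products}, Michigan Math.~J.~\textbf{38} (1991), 271--283.

\bibitem{FV} S.~Friedl and S.~Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with
applications to symplectic 4-manifolds}, J.~Eur.~Math.~Soc.~\textbf{15} (2013), 2027--2041.

\bibitem{G} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann.~of Math.~\textbf{142}
(1995), 527--595.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer.~Math.~Soc.,
1999.

\bibitem{HK} R.~Henigman and Y.~Karshon, \emph{Symplectic torus actions with non-contractible orbits},
arXiv:2607.21159.

\bibitem{K} D.~Kotschick, \emph{Free circle actions with contractible orbits on symplectic manifolds},
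Math.~Z.~\textbf{252} (2006), 19--25.

\bibitem{KMT} D.~Kotschick, J.~W.~Morgan and C.~H.~Taubes, \emph{Four-manifolds without symplectic
structures but with non-trivial Seiberg--Witten invariants}, Math.~Res.~Lett.~\textbf{2} (1995),
119--124.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ.~Press,
2007.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, Oxford Univ.~Press,
1995.

\bibitem{MY} W.~H.~Meeks~III and S.-T.~Yau, \emph{Topology of three dimensional manifolds and the
embedding problems in minimal surface theory}, Ann.~of Math.~\textbf{112} (1980), 441--484.

\bibitem{Mi} K.~A.~Mihailova, \emph{The occurrence problem for direct products of groups},
Dokl.~Akad.~Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem{T} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and symplectic forms},
Math.~Res.~Lett.~\textbf{1} (1994), 809--822.

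\bibitem{Th} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds},
Proc.~Amer.~Math.~Soc.~\textbf{55} (1976), 467--468.

\bibitem{To} S.~Tolman, \emph{Non-Hamiltonian actions with isolated fixed points},
Invent.~Math.~\textbf{210} (2017), 877--910.

\end{thebibliography}

\end{document}
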